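# Kirchhoff's rod equations as a limit of three-dimensional nonlinear elastodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that well-prepared solutions of nonlinear elastodynamics in a thin cantilever converge to solutions of Kirchhoff's dynamic rod equations, with deflections and rotations of order one. The cross-section and the anisotropy are arbitrary. The three-dimensional model has no viscosity and no strain gradients. Convergence holds as long as the rod solution is regular and stable against pure twist. For smooth cross-sections the rate is $h^{1/2}$, where $h$ is the thickness. We also construct solutions of both problems, and show that the error estimate fails at twist-unstable equilibria.

## 1. Introduction

Kirchhoff's equations describe large motions of a thin inextensible rod and contain the dynamic Euler elastica. They correspond to the *bending regime*, in which the elastic energy per unit volume is of order $h^2$.

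**Previous results.**

- *Statics.* Mora and Müller proved Γ-convergence [MM1] and convergence of equilibria [MM2] in the bending regime, using the rigidity theorem of [FJM].
- *Evolution without inertia.* Neukamm and Richter derived elastoplastic [NR1] and viscoelastic [NR2] rods in the bending regime, from models regularized by strain gradients.
- *Evolution with inertia.* The known results concern small deflections. Abels and Ameismeier [AA1, AA2] obtained the linear beam equation. Following the plate result [AMM], Cianci and Schmidt [CS] reached the von Kármán regime, with deflection $O(h)$ and energy $O(h^4)$. They assume that weak solutions exist, and their limit equations carry extra terms unless a bound on the torsional velocity is assumed. Ge, Kruse and Marsden [GKM] studied limits of the Hamiltonian structures, but not of solutions.
- *The Cauchy problem for the rod.* Local existence is known for closed elasticae without twist [Ko, BT], and there are existence results with rotary inertia [CM, KS]. Deliyianni and Webster [DW] treat a truncated planar cantilever model, and need damping when the nonlinear inertia is kept.

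To my knowledge, no convergence theorem with inertia was known in the bending regime.

**What is new.** Theorem 1 is such a theorem, with an error estimate. Theorem 2 provides the solutions to which it applies. In particular it gives local existence and uniqueness for the undamped anisotropic Kirchhoff cantilever. Theorem 3 shows that the stability hypothesis cannot be dropped from the estimate.

**The idea.** The key construction of [NR1, NR2] deforms a given three-dimensional configuration *multiplicatively*. It rotates each cross-section and reintegrates the rotated centerline. We take the infinitesimal version of this construction, a linear operator $A_\eta$, and use it in the relative energy method of Dafermos and DiPerna (see [Da, DST]). We compare the velocity $\dot y$ with $A_\omega y$, where $\omega$ is the angular velocity of the rod, rather than with the velocity of the rod. Frame indifference then cancels the terms that are singular in $h$. The commutation rule for the operators $A_\eta$ also yields the existence theorem for the rod.

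## 2. Setting and results

Let $\Omega=(0,\ell)\times S$, where $S\subset\mathbb R^2$ is a bounded Lipschitz domain with area $1$ and centroid $0$. Write
$$s=x_1,\qquad x_\perp=(0,x_2,x_3),\qquad \nabla_h=(\partial_1\,|\,h^{-1}\nabla_\perp),\qquad \bar y=\int_Sy,\qquad z(y)=\frac{y-\bar y}{h}.$$
Primes and dots are derivatives in $s$ and $t$, and $\hat ab=a\times b$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\Omega)$. Functions of $s$ are regarded as functions on $\Omega$. We fix a load $f\in C^2([0,\infty);L^2(0,\ell;\mathbb R^3))$.

### The three-dimensional problem

The stored energy $W\in C^1(\mathbb R^{3\times3})$ is frame indifferent and is $C^3$ near $SO(3)$. It satisfies
$$W(I)=0,\qquad W(F)\ge c\operatorname{dist}^2(F,SO(3)),\qquad |DW(F)|\le C(1+|F|).$$
The growth condition is the one used in [AMM, CS]. Put $\mathbb L=D^2W(I)$. This tensor vanishes on skew matrices and is positive definite on symmetric ones.

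In the time scale of bending vibrations (the physical time is $t/h$), the equation of motion is
$$\ddot y=h^{-2}\operatorname{div}_hDW(\nabla_hy)+f .$$
The end $s=0$ is clamped and the rest of the boundary is traction free. Set
$$U_h(y)=h^{-2}\int_\Omega W(\nabla_hy),\qquad V=\{\phi\in H^1(\Omega;\mathbb R^3):\phi|_{s=0}=0\},\qquad \mathcal A_h=hx_\perp+V .$$

Global existence of weak solutions is not known, so we allow a larger class, in the spirit of [Ri, DST].

**Definition.** A *dissipative solution* with data $(y_0,y_1)\in\mathcal A_h\times L^2$ is a map $y\in L^\infty(0,T;\mathcal A_h)\cap W^{1,\infty}(0,T;L^2)$, together with a stress $\mathsf P$ and an energy $\mathsf U$. We require that $\dot y$ be weakly continuous, that $y(0)=y_0$ and $\dot y(0)=y_1$, and the following.

- **(D1)** There is a sequence $y^j$, bounded in $L^\infty(0,T;\mathcal A_h)$, with $y^j\to y$ in $L^\infty L^2$, $DW(\nabla_hy^j)\overset*\rightharpoonup\mathsf P$ in $L^\infty L^2$, and $U_h(y^j)\overset*\rightharpoonup\mathsf U$ in $L^\infty(0,T)$.
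- **(D2)** The matrix $\mathsf P(\nabla_hy)^T$ is symmetric. For all $\phi\in L^2(0,T;V)\cap H^1(0,T;L^2)$,
$$\tfrac{d}{dt}\langle\dot y,\phi\rangle=\langle\dot y,\dot\phi\rangle-h^{-2}\langle\mathsf P,\nabla_h\phi\rangle+\langle f,\phi\rangle .$$
- **(D3)** For a.e. $t$, $\ \frac12\|\dot y(t)\|^2+\mathsf U(t)\le\frac12\|y_1\|^2+U_h(y_0)+\int_0^t\langle f,\dot y\rangle$.

Every weak solution satisfying the energy inequality is dissipative, with $y^j=y$.

### The rod

For $k\in\mathbb R^3$ let $\varphi(k)\in H^1(S;\mathbb R^3)$ minimize $\int_S\mathbb LG:G$ among the fields $G=(k\times x_\perp\,|\,\nabla_\perp\varphi)$. We choose $\varphi(k)$ linear in $k$ and with mean zero. Call the minimizing field $\mathsf G(k)$, and put $\mathsf E(k)=\operatorname{sym}\mathsf G(k)$ and $\Sigma(k)=\mathbb L\mathsf G(k)$. The minimum is $Bk\cdot k$, where $B$ is symmetric and positive definite [MM1].

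For all $\tilde k,a\in\mathbb R^3$ and $\phi\in H^1(S;\mathbb R^3)$,
$$\int_S\Sigma(k):(\tilde k\times x_\perp+a\,|\,\nabla_\perp\phi)=Bk\cdot\tilde k .\tag{1}$$
For $a=0$ this follows from the Euler–Lagrange equation. Taking $\phi$ linear shows that only the $(1,1)$ entry of the symmetric matrix $\bar\Sigma$ can be nonzero. Since $\bar{\mathsf E}_{11}=0$, we get $\mathbb L\bar{\mathsf E}:\bar{\mathsf E}=0$. Thus $\bar\Sigma=0$, which gives (1) for all $a$.

Our error parameter is
$$\varepsilon_h=\inf_{a\ge1}\Big(ah+\|\Gamma 1_{\{\Gamma>a\}}\|_{L^2(S)}\Big),\qquad \Gamma=1+\sum_{i=1}^3\big(|\varphi(e_i)|+|\nabla_\perp\varphi(e_i)|\big).$$
Always $h\le\varepsilon_h\to0$. If $\partial S$ is smooth, then $\Gamma$ is bounded by elliptic regularity, so $\varepsilon_h\le Ch$.

A *frame* is a map $R\in H^1(0,\ell;SO(3))$ with $R(0)=I$. Its strain $\kappa$, tangent $\tau$, centerline $v$, moment $m$ and energy $U$ are defined by
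$$R'=R\hat\kappa,\qquad \tau=Re_1,\qquad v=\int_0^s\tau,\qquad m=RB\kappa,\qquad U(\kappa)=\tfrac12\langle B\kappa,\kappa\rangle .$$
We also write $\mathbb B=RBR^T$. Kirchhoff's equations, with the contact force $n$ as multiplier, are
$$\ddot v=n'+f,\qquad m'+\tau\times n=0,\qquad n(\ell)=m(\ell)=0.\tag{K}$$
A *strong solution* is a curve of frames $R\in W^{2,\infty}(0,T;H^1)$ that satisfies (K) and has $g:=f-\ddot v\in W^{1,\infty}(0,T;L^2)$. Its angular velocity $\omega$ is defined by $\dot R=\hat\omega R$, so that $\omega'=R\dot\kappa$. Since $n=\int_s^\ell g$ and $m=\int_s^\ell\tau\times n$, we have $\kappa\in W^{1,\infty}(0,T;H^1)$.

Let $Y=\{\eta\in H^1(0,\ell;\mathbb R^3):\eta(0)=0\}$. For $\eta\in Y$ define
$$A_\eta y=\eta\times y-\int_0^s\eta'\times\bar y .$$
Then $\|A_\eta y\|\le C\|\eta'\|\,\|y\|$. Moreover $A_\eta$ maps $H^1$ into $V$, and
$$\nabla_hA_\eta y=\hat\eta\,\nabla_hy+h\,(\eta'\times z(y))\otimes e_1 .\tag{2}$$
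On functions of $s$ we have $(A_\eta w)'=\eta\times w'$. Hence, on such functions,
$$A_\eta A_\zeta-A_\zeta A_\eta=A_{\eta\times\zeta}.\tag{3}$$
In this notation $\dot v=A_\omega v$. The system (K) and its time derivative read, for all $\zeta\in Y$,
$$\langle m,\zeta'\rangle=\langle g,A_\zeta v\rangle,\tag{4}$$
$$\langle\mathbb B\omega'+\omega\times m,\zeta'\rangle=\langle\dot g,A_\zeta v\rangle+\langle g,A_\zeta A_\omega v\rangle.\tag{5}$$

The second derivative of the energy along $e^{\sigma\hat\eta}R$ at $\sigma=0$ is
$$Q_R(\eta)=\langle\mathbb B\eta',\eta'\rangle+\langle m,\eta'\times\eta\rangle .$$
We call $R$ *twist-stable* if $Q_R(\eta)>0$ for all nonzero $\eta=\theta\tau\in Y$ with $\theta$ scalar. These are exactly the variations with $A_\eta v=0$, which carry no inertia in (K). For $B=\operatorname{diag}(B_1,B_2,B_3)$,
$$Q_R(\theta\tau)=\int_0^\ell B_1\theta'^2+(B_2-B_3)(\kappa_3^2-\kappa_2^2)\theta^2 .$$
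So *every* frame is twist-stable if $B_2=B_3$. This includes isotropic rods with circular or square cross-section.

### Results

Given a strong solution, we measure the initial error by
$$\Delta_h=\|y_1-\dot v(0)\|^2+\|\nabla_hy_0-R(0)\|^2+\big(U_h(y_0)-U(\kappa(0))-\langle g(0),y_0-v(0)\rangle\big)_+ ,$$
where the argument $0$ is the time.

**Theorem 1 (convergence).** *Let $R$ be a strong solution of (K) that is twist-stable at every $t\in[0,T]$. There are $C,h_0,\Delta_*>0$ such that every dissipative solution with $h\le h_0$ and $\Delta_h\le\Delta_*$ satisfies*
$$\sup_{0\le t\le T}\Big(\|y-v\|^2+\|\dot y-\dot v\|^2+\|\nabla_hy-R\|^2\Big)\le C(\Delta_h+\varepsilon_h).\tag{6}$$
*For weak solutions with the energy inequality, the scaled strain $E_h(y)=h^{-1}\big(\sqrt{\nabla_hy^T\nabla_hy}-I\big)$ also satisfies $\|E_h(y)-\mathsf E(\kappa)\|^2\le C(\Delta_h+\varepsilon_h)$ for a.e. $t$. There are data with $\Delta_h\le C\varepsilon_h$.*

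In particular, the solutions converge on $[0,T]$ whenever their initial velocities, gradients and elastic energies converge to those of the rod.

Call a frame $R_0$ and a field $\omega_0\in Y$ *compatible* if (4) and (5) can hold at $t=0$. Precisely, they must hold for some $\dot g=g_1\in L^2$ and for $g=f(0)-A_{\alpha_0}v_0-A_{\omega_0}^2v_0$ with some $\alpha_0\in Y$.

**Theorem 2 (existence).**

*(a) If $DW$ is Lipschitz, dissipative solutions exist for all data and all $h,T>0$.*

*(b) If $(R_0,\omega_0)$ is compatible and $R_0$ is twist-stable, then for some $T>0$ there is a unique twist-stable strong solution of (K) on $[0,T]$ with these data.*

Here are two classes of compatible data, neither of them small.

- Any equilibrium under the load $f(0)$, with $\omega_0=\alpha_0=g_1=0$. The later load is arbitrary.
- For diagonal $B$ and $f=0$, the straight rod with any $\omega_0\in C_c^\infty(0,\ell)$ orthogonal to $e_1$. Here $\alpha_0=0$ and $n\parallel e_1$. Equation (5) only prescribes $e_1\times\dot n$ as a smooth compactly supported field orthogonal to $e_1$.

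**Theorem 3 (twist instability).** *Let $DW$ be Lipschitz and $f$ independent of time. Let $R$ be an equilibrium of (K) with $Q_R(\theta\tau)<0$ for some $\theta\tau\in Y$. Then for every $T>0$ there are no constants $C,h_0,\Delta_*>0$ for which the estimate (6) of Theorem 1 holds.*

Such equilibria exist if $B$ is diagonal with $B_2>B_3$. Take $\kappa$ to be a large multiple of a bump function times $e_2$, and set $n=\tau\times m'$ and $f=-n'$.

We do not address global regularity for (K), ill-prepared data, or energies that blow up as $\det F\to0$.

## 3. Two estimates for rods

Fix a frame $R$. For $k\in L^2(0,\ell;\mathbb R^3)$ let $R_k$ be the frame with strain $k$, and let $v_k$ be its centerline. Put
$$\xi=k-\kappa,\qquad \zeta=\int_0^sR\xi,\qquad N=R_kR^T .$$
Then $N'=N\hat\zeta'$, so
$$N-I-\hat\zeta=\int_0^s(N-I)\hat\zeta',\qquad \|N-I\|_\infty\le C\|\xi\|,\qquad \|N-I-\hat\zeta\|_{H^1}\le C\|\xi\|^2.\tag{7}$$
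Since $R_kBk=N(m+\mathbb B\zeta')$, it follows that, in $L^2$,
$$v_k-v=A_\zeta v+O(\|\xi\|^2),\qquad R_kBk=m+\mathbb B\zeta'+\zeta\times m+O(\|\xi\|^2).\tag{8}$$
If (4) holds, then $\langle B\kappa,\xi\rangle=\langle n,\hat\zeta\tau\rangle$. Therefore
$$X^0(k):=U(k)-U(\kappa)-\langle g,v_k-v\rangle=\tfrac12\langle\mathbb B\zeta',\zeta'\rangle-\langle n,(N-I-\hat\zeta)\tau\rangle.\tag{9}$$

**Lemma 4.** *Let $R$ be as in Theorem 1. The following hold with constants independent of $t$.*

*(a) There are $r_0,c,\Lambda_0>0$ such that $\|R_k-R\|\le r_0$ implies $X^0(k)+\Lambda_0\|v_k-v\|^2\ge c\|\xi\|^2$.*

*(b) For a.e. $t$ and all $k$,*
$$\big|\langle R_kBk-m,\omega'\rangle-\langle g,A_\omega(v_k-v)\rangle-\langle\dot g,v_k-v\rangle\big|\le C\|\xi\|^2 .$$

*Proof.* (a) Otherwise there are $t_j\to t$ and $k_j$ such that, at time $t_j$,
$$\|N_j-I\|\to0,\qquad X^0(k_j)+j\|v_{k_j}-v\|^2<\sigma_j^2/j,\qquad \sigma_j:=\|\xi_j\|>0 .$$
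The fields $\eta_j=\zeta_j/\sigma_j$ have $\|\eta_j'\|=1$. Along a subsequence they converge to some $\eta$, weakly in $Y$ and uniformly. By (7), $(N_j-I)/\sigma_j\to\hat\eta$ uniformly. Using (7) again,
$$\sigma_j^{-2}(N_j-I-\hat\zeta_j)\to\int_0^s\hat\eta\hat\eta'=\tfrac12\hat\eta^2+\tfrac12\int_0^s\widehat{\eta\times\eta'}$$
pointwise and boundedly. In particular $X^0(k_j)/\sigma_j^2$ is bounded. Hence $A_\eta v=\lim(v_{k_j}-v)/\sigma_j=0$. Thus $\eta=\theta\tau$ and $\hat\eta^2\tau=0$.

Now (9), and (4) tested with $\int_0^s\eta\times\eta'$, give
$$\limsup_j\,\langle\mathbb B(t_j)\eta_j',\eta_j'\rangle+\langle m,\eta'\times\eta\rangle\le0 .$$
If $\eta=0$, this contradicts $\|\eta_j'\|=1$. If $\eta\ne0$, it gives $Q_R(\eta)\le0$, contradicting twist stability.

(b) By (8), up to $O(\|\xi\|^2)$ the expression is
$$\langle\mathbb B\zeta'+\zeta\times m,\omega'\rangle-\langle g,A_\omega A_\zeta v\rangle-\langle\dot g,A_\zeta v\rangle .$$
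By (5) and (3), this equals $\langle m,(\omega\times\zeta)'\rangle-\langle g,A_{\omega\times\zeta}v\rangle$, which vanishes by (4). ∎

## 4. Static estimates in three dimensions

From now on $h$ is small. We use the following consequence of geometric rigidity ([FJM]; see [Ne, Prop. 3.6] and [NR2, Prop. 4.2]). For each $y\in\mathcal A_h$ there is a frame $P$ with
$$\|\nabla_hy-P\|+h\|P'\|\le C\|\operatorname{dist}(\nabla_hy,SO(3))\| .\tag{10}$$
For $y\in\mathcal A_h$ and any frames $R,\tilde R$ we also have
$$\|y-v\|\le C(\|\nabla_hy-R\|+h),\qquad \|z(y)-Rx_\perp\|\le C\|\nabla_hy-R\|,\qquad \|R-\tilde R\|\le C\|(R-\tilde R)x_\perp\| .\tag{11}$$
These follow from integration in $s$, from Poincaré's inequality on $S$, and from $Re_1=Re_2\times Re_3$.

Let $b_h(G)=\min(|G|,h|G|^2)$. The hypotheses on $W$ give $|DW(F)|\le C\operatorname{dist}(F,SO(3))$ and
$$|h^{-1}DW(I+hG)-\mathbb LG|\le Cb_h(G),\qquad |h^{-2}W(I+hG)-\tfrac12\mathbb LG:G|\le C|G|\,b_h(G).\tag{12}$$
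Splitting $\Omega$ into $\{\Gamma\le a\}$ and $\{\Gamma>a\}$ gives
$$\int_\Omega\Gamma\,b_h(G)\le C\varepsilon_h(1+\|G\|^2).\tag{13}$$

Fix a frame $R$ with $\kappa\in H^1$. For $\mu\in H^1(0,\ell;\mathbb R^3)$ define the corrector
$$\psi[\mu]=h^2\min(1,s/h)\,R\varphi(\mu)\in V .$$
With a constant depending on the $H^1$ norms of $\kappa$ and $\mu$,
$$h^{-1}\nabla_h\psi[\mu]=R\,(0\,|\,\nabla_\perp\varphi(\mu))+J,\qquad |J|\le C\Gamma\big(1_{\{s<h\}}+h+h|\mu'|\big).\tag{14}$$

**Well-prepared data.** Let $y^R=v+hRx_\perp+\psi[\kappa]\in\mathcal A_h$. Then $R^T\nabla_hy^R=I+h(\mathsf G(\kappa)+R^TJ)$. The term $J$ changes the energy by at most $C\int(\Gamma+|J|)|J|\le Ch$. So (12) and (13) give
$$\overline{y^R}=v,\qquad \|\nabla_hy^R-R\|\le Ch,\qquad |U_h(y^R)-U(\kappa)|\le C\varepsilon_h .\tag{15}$$
Thus $y_0=y^{R(0)}$ and $y_1=\dot v(0)$ have $\Delta_h\le C\varepsilon_h$, as claimed in Theorem 1.

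**The work of the stress.** For $\eta\in Y$ with $\mu:=R^T\eta'\in H^1$, put
$$M_\eta(y)=\big\langle h^{-1}DW(\nabla_hy),\ (\eta'\times z(y))\otimes e_1+h^{-1}\nabla_h\psi[\mu]\big\rangle .$$
By (11) and (14),
$$|M_\eta(y)|\le C(1+U_h(y))\qquad\text{for all }y\in\mathcal A_h.\tag{16}$$

**Lemma 5.** *Let $\delta\in(0,\frac12)$ and $y\in\mathcal A_h$, with $U_h(y)+\|\kappa\|_{H^1}+\|\mu\|_{H^1}\le K$. There are $k\in L^2(0,\ell;\mathbb R^3)$ and a number $D\ge0$ such that, with $\xi=k-\kappa$:*

*(a) $\|\nabla_hy-R_k\|\le C\varepsilon_h$ and $\|E_h(y)-\mathsf E(k)\|\le 2D$;*

*(b) $U_h(y)\ge U(k)+c_0D^2-C_0\delta(D^2+\|\xi\|^2)-C\varepsilon_h$;*

*(c) $|M_\eta(y)-\langle R_kBk,\eta'\rangle|\le C(D^2+\|\xi\|^2+\varepsilon_h)$.*

*Here $c_0,C_0>0$ depend only on $W$ and $S$, while $C$ may also depend on $\ell$, $K$ and $\delta$.*

*Proof.* Take $P$ from (10), with $P'=P\hat\pi$, and write $\nabla_hy=P(I+hG)$. Then $\|\pi\|+\|G\|\le C$. Put $E=E_h(y)$ and $d=h^{-1}\operatorname{dist}(\nabla_hy,SO(3))$, so that $|E|\le d\le|G|$.

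On the set $\mathcal G=\{hd\le\delta\}$ we have $|E|=d$ and $W(\nabla_hy)=W(I+hE)$. Let $E_\delta=E1_{\mathcal G}$. Then
$$|E_\delta-\operatorname{sym}G|\le Cb_h(G).\tag{17}$$
Where $h|G|\le\delta$ this is Taylor's formula. Elsewhere it follows from $b_h(G)\ge\delta|G|$.

Define $k(s)$ by
$$Bk\cdot\nu=\int_S\Sigma(\nu):E_\delta\qquad\text{for all }\nu\in\mathbb R^3.$$
Thus $\mathsf E(k)$ is the $\mathbb L$-orthogonal projection of $E_\delta(s,\cdot)$ onto the space of fields $\mathsf E(\nu)$, and $\|k\|\le C$. Set
$$D^2=\|E_\delta-\mathsf E(k)\|^2+\int_{\Omega\setminus\mathcal G}d^2 .$$

(a) The second bound is immediate. For the first, write $y=\bar y+hPx_\perp+h^2\phi$. Then $\bar\phi=0$, $\phi|_{s=0}=0$, and
$$G=\big(\pi\times x_\perp+a+hP^T\partial_1\phi\ \big|\ P^T\nabla_\perp\phi\big),\qquad a=h^{-1}(P^T\bar y'-e_1).$$
Poincaré's inequality gives $\|\phi\|\le C$. Let $\nu\in H^1(0,\ell;\mathbb R^3)$ with $\nu(\ell)=0$. By (1) and an integration by parts,
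$$\langle\Sigma(\nu),G\rangle=\langle B\nu,\pi\rangle-h\langle\partial_1(P\Sigma(\nu)e_1),\phi\rangle .$$
Together with (17) and (13), this yields
$$|\langle B\nu,k-\pi\rangle|\le C\varepsilon_h\|\nu\|_{H^1}.$$
Now $(PR_k^T)'=P(\hat\pi-\hat k)R_k^T$. So for each matrix field $H\in L^2(0,\ell)$,
$$\langle PR_k^T-I,H\rangle=\Big\langle\hat\pi-\hat k,\ P^T\Big(\int_s^\ell H\Big)R_k\Big\rangle\le C\varepsilon_h\|H\| .$$
Since $P-R_k$ is bounded in $H^1$, we conclude that
$$\|P-R_k\|\le C\varepsilon_h,\qquad \|P-R_k\|_\infty\le C\varepsilon_h^{1/2}.\tag{18}$$
With (10), this proves (a).

(b) By (12), orthogonality and the lower bound on $W$,
$$U_h(y)\ge U(k)+c_0D^2-C_0h\int|E_\delta|^3 .$$
According to whether or not $|E_\delta|\ge2|\mathsf E(\kappa)|$, one of the two terms on the right dominates the left side in
$$h|E_\delta|^3\le4\delta|E_\delta-\mathsf E(\kappa)|^2+8|\mathsf E(\kappa)|\,b_h(\mathsf E(\kappa)).$$
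Integrate and use (13).

(c) We have $|h^{-1}DW(\nabla_hy)|\le Cd$ and $\|d\,1_{\{s<h\}}\|\le C(D+\|\xi\|+\sqrt h)$. Hence the term $J$ in (14) contributes at most
$$C\sqrt h\,(D+\|\xi\|+\sqrt h)\le C(D^2+\|\xi\|^2+h)$$
to $M_\eta(y)$. Replacing $z(y)=Px_\perp+h\phi$ by $Px_\perp$ costs $Ch$. What remains is $\langle h^{-1}DW(I+hG),Z\rangle$, where
$$Z=\big((\Theta\mu)\times x_\perp\ \big|\ \Theta\nabla_\perp\varphi(\mu)\big),\qquad\Theta=P^TR .$$
Since $|Z|\le C\Gamma$, estimates (12), (17) and (13) let us replace this by $\langle\mathbb LE_\delta,Z\rangle$ at a cost $C\varepsilon_h$. By orthogonality,
$$\langle\mathbb LE_\delta,Z\rangle=\langle\Sigma(k),Z\rangle+\big\langle\mathbb L(E_\delta-\mathsf E(k)),\,Z-\mathsf G(\mu)\big\rangle .$$
By (1) and (18), the first term is $\langle PBk,\eta'\rangle=\langle R_kBk,\eta'\rangle+O(\varepsilon_h)$. By (7) and (18), the second is at most $CD\|\Theta-I\|_\infty\le CD(\|\xi\|+\varepsilon_h^{1/2})$ in absolute value. ∎

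## 5. Proof of Theorem 1

For $y\in\mathcal A_h$ put $w=y-v(t)$, and define
$$\begin{aligned}
\rho_t(y)&=\|z(y)-Rx_\perp\|,\\
X_t(y)&=U_h(y)-U(\kappa)-\langle g,w\rangle+\Lambda(\|w\|^2+\varepsilon_h),\\
\mathcal R_t(y)&=M_\omega(y)-\langle m,\omega'\rangle-\langle g,A_\omega w\rangle-\langle\dot g,w\rangle .
\end{aligned}$$
Here $M_\omega$ is formed with $\mu=\dot\kappa$, which is bounded in $H^1$.

**Step 1: a static inequality.** We claim that there are $\Lambda\ge1$ and $r>0$ such that, for small $h$, a.e. $t$, and all $y\in\mathcal A_h$ with $\rho_t(y)\le r$,
$$\|w\|^2+\|\nabla_hy-R\|^2+\|E_h(y)-\mathsf E(\kappa)\|^2+|\mathcal R_t(y)|\le CX_t(y).\tag{19}$$

Let $K_0=1+\sup_t(2U(\kappa)+\|g\|^2)$. If $U_h(y)\ge K_0$, then $X_t(y)\ge\frac12(1+U_h(y))$, and (19) follows from (11) and (16).

Otherwise apply Lemma 5. By (11),
$$\|y-v_k\|\le C\varepsilon_h,\qquad \|R_k-R\|\le C(\rho_t(y)+\varepsilon_h).\tag{20}$$
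So Lemma 4(a) applies once $r$ and $h$ are small. Fix $\delta$ with $C_0\delta\le\frac12\min(c,c_0)$, and then take $\Lambda$ large. Lemmas 4(a) and 5(b) give
$$X_t(y)\ge c'(D^2+\|\xi\|^2+\varepsilon_h),\qquad c'>0 .$$
By (7) and Lemmas 4(b), 5(a) and 5(c), the left side of (19) is at most $C(D^2+\|\xi\|^2+\varepsilon_h)$. This proves the claim.

**Step 2: the modulated energy.** Let $y$ be a dissipative solution with $\Delta_h\le1$. By (D3), $\|\dot y\|\le C$. Let $\mathsf X,\mathsf M,\mathsf R$ be the weak-* limits of $X_t(y^j)$, $M_\omega(y^j)$ and $\mathcal R_t(y^j)$. They exist by (D1). Define
$$u=\dot y-A_\omega y=\dot w-A_\omega w,\qquad \mathcal H=\tfrac12\|u\|^2+\mathsf X .$$

Test (D2) with $\phi=A_\omega y+\psi[\dot\kappa]$. Since $\mathsf P(\nabla_hy)^T$ is symmetric, the first term in (2) does no work. Therefore
$$h^{-2}\langle\mathsf P,\nabla_h\phi\rangle=\mathsf M .\tag{21}$$
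Both $\psi[\dot\kappa]$ and its time derivative are $O(h^2)$ in $L^2$. Expanding $\|u\|^2$ and using (D2) and (D3), we obtain for a.e. $t$
$$\tfrac12\|u(t)\|^2+\mathsf U(t)\le\tfrac12\|u(0)\|^2+U_h(y_0)+Ch^2+\int_0^t\Big(\langle f-\partial_t(A_\omega y),u\rangle+\mathsf M\Big).$$
Now use the identities
$$f-\partial_t(A_\omega y)=g-A_\omega\dot w-A_{\dot\omega}w,\qquad \tfrac d{dt}U(\kappa)=\langle m,\omega'\rangle,$$
$$\langle g,u\rangle=\tfrac d{dt}\langle g,w\rangle-\langle\dot g,w\rangle-\langle g,A_\omega w\rangle .$$
By (11), $\frac12\|u(0)\|^2+X_0(y_0)\le C(\Delta_h+\varepsilon_h)$. Hence
$$\mathcal H(t)\le C(\Delta_h+\varepsilon_h)+\int_0^t\Big(\mathsf R-\langle A_\omega\dot w+A_{\dot\omega}w,u\rangle+2\Lambda\langle w,\dot w\rangle\Big).\tag{22}$$
Because $\dot w=u+A_\omega w$, the integrand is at most $|\mathsf R|+C(\|u\|^2+\|w\|^2)$.

**Step 3: continuation.** For fixed $h$, the function $t\mapsto\rho_t(y(t))$ is continuous. By (11), its initial value is below $r/2$ if $\Delta_*$ is small. Let $[0,t_*]\subset[0,T]$ be the largest initial interval on which it is at most $r/2$.

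By (D1), inequality (19) applies to $y^j$ for large $j$ and a.e. $t\le t_*$. Integrate it against nonnegative functions of $t$ and let $j\to\infty$. Weak lower semicontinuity gives
$$\|w\|^2+\|\nabla_hy-R\|^2+|\mathsf R|\le C\mathsf X\qquad\text{a.e. on }[0,t_*].$$
Gronwall's inequality in (22) now yields $\mathcal H\le C(\Delta_h+\varepsilon_h)$ a.e. on $[0,t_*]$. This gives (6) for a.e. $t\le t_*$, and then for all $t\le t_*$ by weak continuity.

By (11), $\rho_{t_*}(y(t_*))<r/2$ if $\Delta_*$ and $h_0$ are small. Hence $t_*=T$. When $y^j=y$, the strain bound follows from (19). ∎

## 6. Proof of Theorem 2

### (a) Dissipative solutions

For $\gamma>0$ choose $y_1^\gamma\in V$ with $y_1^\gamma\to y_1$ in $L^2$ and $\gamma\|\nabla y_1^\gamma\|^2\to0$ as $\gamma\to0$. With data $(y_0,y_1^\gamma)$, solve
$$\langle\ddot y^\gamma,\phi\rangle+\gamma\langle\nabla\ddot y^\gamma,\nabla\phi\rangle+h^{-2}\langle DW(\nabla_hy^\gamma),\nabla_h\phi\rangle=\langle f,\phi\rangle\qquad(\phi\in V).$$
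This is a globally Lipschitz ODE for $y^\gamma-y_0$ in $V$. Its energy identity bounds $y^\gamma$ in $L^\infty H^1$, and bounds $\dot y^\gamma$ and $\sqrt\gamma\,\nabla\dot y^\gamma$ in $L^\infty L^2$. A subsequence therefore converges in $C([0,T];L^2)$ and satisfies (D1). The momentum equation, the initial conditions and (D3) pass to the limit.

For the symmetry, test with $\zeta\times y^\gamma$, where $\zeta\in C_c^\infty((0,T)\times\Omega;\mathbb R^3)$, and integrate by parts in time. The three terms
$$\dot y^\gamma\cdot\hat\zeta\dot y^\gamma,\qquad \nabla\dot y^\gamma:\hat\zeta\nabla\dot y^\gamma,\qquad DW(\nabla_hy^\gamma):\hat\zeta\nabla_hy^\gamma$$
vanish. The remaining terms containing the factor $\gamma$ are $O(\sqrt\gamma)$. All other terms are products of a weakly and a strongly convergent factor. Comparing their limit with the limit equation tested with $\zeta\times y$ gives $\iint\mathsf P:\hat\zeta\nabla_hy=0$. Thus $\mathsf P(\nabla_hy)^T$ is symmetric. ∎

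### (b) Strong solutions of the rod equations

**Approximation.** For $\gamma\in(0,1]$ solve $\dot R=\hat\omega R$, $\dot\omega=\alpha$ with data $(R_0,\omega_0)$. Here $\alpha\in Y$ is determined by
$$\gamma\langle(\alpha-\alpha_0)',\zeta'\rangle+\langle m,\zeta'\rangle=\langle g,A_\zeta v\rangle\quad(\zeta\in Y),\qquad g:=f-A_\alpha v-A_\omega^2v .\tag{23}$$
For general matrix fields $R$, read $\hat\kappa$ as the skew part of $R^TR'$. The form $\gamma\langle\alpha',\zeta'\rangle+\langle A_\alpha v,A_\zeta v\rangle$ is coercive. So $\alpha$ is a smooth function of $(R,\omega,f)\in H^1\times Y\times L^2$, Lipschitz on bounded sets.

The ODE therefore has a solution with $\alpha\in C^2$, which continues while $(R,\omega)$ stays bounded. Along it, $R$ is a frame and $g=f-\ddot v$. Compatibility gives $\alpha(0)=\alpha_0$. Differentiating (23) yields
$$\gamma\langle\dot\alpha',\zeta'\rangle+\langle\dot m,\zeta'\rangle=\langle\dot g,A_\zeta v\rangle+\langle g,A_\zeta\dot v\rangle,\tag{24}$$
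$$\gamma\langle\ddot\alpha',\zeta'\rangle+\langle\ddot m,\zeta'\rangle=\langle\ddot g,A_\zeta v\rangle+2\langle\dot g,A_\zeta\dot v\rangle+\langle g,A_\zeta\ddot v\rangle.\tag{25}$$

Set $\beta=\dot\alpha+2\alpha\times\omega$. Differentiating $\dot v=A_\omega v$ twice and using (3) gives
$$p:=A_\beta v=\partial_t^3v-3A_\omega\ddot v+2A_\omega^2\dot v .\tag{26}$$
We will bound $\mathcal N=\gamma\|\beta'\|^2+\|p\|^2+\|\alpha'\|^2$ uniformly in $\gamma$.

At $t=0$, compatibility reduces (24) to $\gamma\langle\dot\alpha',\zeta'\rangle=\langle\dot g-g_1,A_\zeta v\rangle$. Also $\dot g+A_{\dot\alpha}v$ is independent of $\gamma$ at $t=0$. Taking $\zeta=\dot\alpha$ gives $\mathcal N(0)\le C$.

**A uniform estimate.** Suppose $\mathcal N\le K$ on $[0,t_1]$, with $t_1\le1$. Write $O_K(1)$ for bounds that depend on $K$ and the data, but not on $\gamma$. The following are $O_K(1)$:

- $\alpha$, $\sqrt\gamma\,\dot\alpha$ and $\ddot R$ in $H^1$;
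- $\ddot m$, $\partial_t^3v$, $\dot g$ and $A_{\dot\alpha}v$ in $L^2$.

Call a quantity *slow* if its initial value is independent of $\gamma$ and its time derivative is $O_K(1)$. Then $R,\omega,\mathbb B,\dot{\mathbb B}$ are slow in $H^1$, and $m,\dot m,v,\dot v,\ddot v,g,A_\alpha v$ are slow in $L^2$.

Write $a\approx b$ if $a-b=\lambda(\dot\alpha)+O_K(1)$ for a slow functional $\lambda(t)\in Y^*$. Note that $\lambda(\beta)\approx0$ for every such $\lambda$. We take $\zeta=\beta$ in (25) and treat its five terms.

1. Since $\dot\beta=\ddot\alpha+2\dot\alpha\times\omega$, we have $\gamma\langle\ddot\alpha',\beta'\rangle\approx\frac\gamma2\frac d{dt}\|\beta'\|^2$.

2. By (26), $\ddot g=-\dot p+O_K(1)$ in $L^2$. So $\langle\ddot g,p\rangle\approx-\frac12\frac d{dt}\|p\|^2$.

3. Since $g$ and $\ddot v$ are slow, $\langle g,A_\beta\ddot v\rangle\approx0$.

4. By (3), $A_\beta\dot v=A_\omega p+A_{\beta\times\omega}v$. So (24) gives
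$$\langle\dot g,A_\beta\dot v\rangle\approx\gamma\langle\dot\alpha',(\beta\times\omega)'\rangle+\langle\dot m,(\beta\times\omega)'\rangle-\langle g,A_{\beta\times\omega}\dot v\rangle\approx0 .$$

5. The field $\ddot m-\mathbb B\alpha'-\alpha\times m=\dot{\mathbb B}\omega'+\omega\times\dot m$ is slow in $L^2$. Hence
$$\langle\ddot m,\beta'\rangle\approx\langle\mathbb B\alpha',\dot\alpha'\rangle+\langle m,\dot\alpha'\times\alpha\rangle .$$
By (23) and (3),
$$\langle m,(\dot\alpha\times\alpha)'\rangle\approx\langle g,A_{\dot\alpha}(A_\alpha v)\rangle-\langle g,A_\alpha(A_{\dot\alpha}v)\rangle\approx0 .$$
Thus $\langle m,\dot\alpha'\times\alpha\rangle\approx\langle m,\alpha'\times\dot\alpha\rangle$, and so $\langle\ddot m,\beta'\rangle\approx\frac12\frac d{dt}Q_R(\alpha)$.

For slow $\lambda$ we have $\lambda(\dot\alpha)=\frac d{dt}[\lambda(\alpha)]+O_K(1)$. Summing the five terms gives, for some slow $\lambda$,
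$$\tfrac d{dt}\Big(\gamma\|\beta'\|^2+\|p\|^2+Q_R(\alpha)+\lambda(\alpha)\Big)=O_K(1).\tag{27}$$

Twist stability implies that, for $R=R_0$ and some $c,C>0$,
$$Q_R(\eta)+C\|A_\eta v\|^2\ge c\|\eta'\|^2\qquad(\eta\in Y).\tag{28}$$
Indeed, a normalized sequence violating (28) leads to the contradiction at the end of Lemma 4(a). By continuity, (28) persists in an $H^1$-neighborhood of $R_0$.

Up to a time depending on $K$ but not on $\gamma$, all slow quantities stay close to their initial values. This applies in particular to $R$, $\lambda$ and $A_\alpha v$. Then (27) and (28) give $\mathcal N(t)\le C_1+C_Kt$, where $C_1\ge\mathcal N(0)$ is independent of $K$ and $\gamma$. Choose $K=C_1+2$. By continuity, $\mathcal N\le K$ on an interval $[0,T]$ that is independent of $\gamma$.

**The limit.** The approximations are bounded in $W^{2,\infty}H^1$, and their fields $g$ are bounded in $W^{1,\infty}L^2$. Along a subsequence, $R$ and $\omega$ converge uniformly, while $m$ and $g$ converge weakly-*. So (23) tends to (4), and the limit is a strong solution with the given data. By (28) it is twist-stable for a short time.

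**Uniqueness.** The matrix $B$ depends only on $W$ near $SO(3)$, so we may modify $W$ elsewhere to make $DW$ Lipschitz. Take dissipative solutions with data $(y^{R_0},A_{\omega_0}v_0)$. By (15) and Theorem 1, their gradients converge to every twist-stable strong solution with data $(R_0,\omega_0)$. Hence there is only one. ∎

## 7. Proof of Theorem 3

Let $\iota(\zeta,\eta)=\langle\zeta\times Rx_\perp,\eta\times Rx_\perp\rangle$. Let $\eta$ minimize $Q_R$ among the fields $\theta\tau\in Y$ with $\iota(\eta,\eta)=1$. Write the minimum as $-\lambda^2$, with $\lambda>0$. This is a regular Sturm–Liouville problem, so $\eta\in H^2$. Its Euler–Lagrange equation says that the functional
$$\Xi(\zeta)=\langle\mathbb B\zeta'+\zeta\times m,\eta'\rangle+\lambda^2\iota(\zeta,\eta)$$
vanishes on all $\zeta\in Y$ parallel to $\tau$. Also $A_\eta v=0$, so $\langle m,\eta'\rangle=0$ by (4).

Put $\rho(y)=\|z(y)-Rx_\perp\|$ and $q(y)=\langle z(y)-Rx_\perp,\eta\times Rx_\perp\rangle$, so that $|q|\le\rho$. Below, $o(1)$ refers to $h\to0$.

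**A static inequality.** Uniformly for $y\in\mathcal A_h$ with $\|y-v\|\le\sqrt h$, we claim
$$|M_\eta(y)+\lambda^2q(y)|\le C\big(U_h(y)-U(\kappa)+C\rho(y)^2\big)+o(1).\tag{29}$$
If $U_h(y)\ge2U(\kappa)+1$, this follows from (16). Otherwise take $k$ and $D$ from Lemma 5, with $\xi,\zeta$ as in Section 3. By Lemma 5 and (8),
$$M_\eta(y)+\lambda^2q(y)=\Xi(\zeta)+O(D^2+\|\xi\|^2)+o(1).$$
The field $v_k-v$ is bounded in $H^2$ and tends to zero in $L^2$, hence weakly in $H^2$. By (7),
$$\Xi(\zeta)=\Xi\big(\tau\times(\zeta\times\tau)\big)=\Xi\big(\tau\times(v_k-v)'\big)+O(\|\xi\|^2)=O(\|\xi\|^2)+o(1).$$
Finally, (7) and (9) give $X^0(k)\ge c\|\xi\|^2-C\|R_k-R\|^2$. With (20) and Lemma 5(b) for small $\delta$, this bounds $D^2+\|\xi\|^2$ by the right side of (29). The claim follows.

**Growth.** Suppose that (6) holds. For small $\sigma>0$, the frame $R^\sigma=e^{\sigma\hat\eta}R$ has centerline $v$ and energy $U(\kappa)+O(\sigma^2)$. Let $y$ be a dissipative solution with data $(y^{R^\sigma},0)$. By (15), $\Delta_h\le C\sigma^2+o(1)$. So for $h$ small, depending on $\sigma$,
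$$\|\dot y\|+\rho(y)\le C_2\sigma\qquad\text{on }[0,T].\tag{30}$$

Fix $L>0$ and consider $0\le t\le Lh$. The constants in the $O$-terms below may depend on $L$. We have
$$\|\bar y-v\|\le C_2Lh\sigma,\qquad \|y-v\|=O(h),\qquad \mathsf U\le U(\kappa)+O(\sigma^2)+o(1),$$
the last by (D3). Apply (29) to $y^j$. The weak-* limit $\mathsf M$ of $M_\eta(y^j)$ then satisfies $\mathsf M=-\lambda^2q+O(\sigma^2)+o(1)$.

Let $\phi=A_\eta y+\psi[R^T\eta']$ and $p=h^{-1}\langle\dot y,\phi\rangle$. Since $A_\eta y=h\,\eta\times z(y)+A_\eta(\bar y-v)$,
$$h\dot q=\langle\dot y,\eta\times Rx_\perp\rangle=p+O(\sigma^2)+o(1).$$
By (D2) and the cancellation in (21),
$$h\dot p=\langle\dot y,A_\eta\dot y\rangle-\mathsf M+\langle f,\phi\rangle=\lambda^2q+O(\sigma^2)+o(1).$$
Initially $p=0$ and $q=\sigma+O(\sigma^2)+o(1)$. Therefore
$$q(y(Lh))=\sigma\cosh(\lambda L)+O(\sigma^2)+o(1).$$
Let $h\to0$ and then $\sigma\to0$. By (30), $\cosh(\lambda L)\le C_2$ for every $L$, which is impossible. ∎

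## References

- [AA1] H. Abels, T. Ameismeier, *Large times existence for thin vibrating rods*, Asymptot. Anal. 131 (2023).
- [AA2] H. Abels, T. Ameismeier, *Convergence of thin vibrating rods to a linear beam equation*, Z. Angew. Math. Phys. 73 (2022).
- [AMM] H. Abels, M. G. Mora, S. Müller, *The time-dependent von Kármán plate equation as a limit of 3d nonlinear elasticity*, Calc. Var. 41 (2011).
- [BT] A. Burchard, L. E. Thomas, *On the Cauchy problem for a dynamical Euler's elastica*, Comm. PDE 28 (2003).
- [CM] R. Caflisch, J. Maddocks, *Nonlinear dynamical theory of the elastica*, Proc. Roy. Soc. Edinburgh A 99 (1984).
- [CS] F. Cianci, B. Schmidt, *Dimension reduction for time-dependent von Kármán rods*, arXiv:2510.20623.
- [Da] C. Dafermos, *The second law of thermodynamics and stability*, Arch. Ration. Mech. Anal. 70 (1979).
- [DST] S. Demoulini, D. Stuart, A. Tzavaras, *Weak–strong uniqueness of dissipative measure-valued solutions for polyconvex elastodynamics*, Arch. Ration. Mech. Anal. 205 (2012).
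- [DW] M. Deliyianni, J. Webster, *Theory of solutions for an inextensible cantilever*, arXiv:2005.11836.
- [FJM] G. Friesecke, R. James, S. Müller, *A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity*, Comm. Pure Appl. Math. 55 (2002).
- [GKM] Z. Ge, H. Kruse, J. Marsden, *The limits of Hamiltonian structures in three-dimensional elasticity, shells, and rods*, J. Nonlinear Sci. 6 (1996).
- [Ko] N. Koiso, *On motion of an elastic wire and singular perturbation of a 1-dimensional plate equation*, Osaka J. Math. 37 (2000).
- [KS] N. Koiso, M. Sugimoto, *Motion of elastic wire with thickness*, Osaka J. Math. 47 (2010).
- [MM1] M. G. Mora, S. Müller, *Derivation of the nonlinear bending-torsion theory for inextensible rods by Γ-convergence*, Calc. Var. 18 (2003).
- [MM2] M. G. Mora, S. Müller, *Convergence of equilibria of three-dimensional thin elastic beams*, Proc. Roy. Soc. Edinburgh A 138 (2008).
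- [Ne] S. Neukamm, *Rigorous derivation of a homogenized bending-torsion theory for inextensible rods from three-dimensional elasticity*, Arch. Ration. Mech. Anal. 206 (2012).
- [NR1] S. Neukamm, K. Richter, *Dimension reduction for elastoplastic rods in the bending regime*, arXiv:2409.08646.
- [NR2] S. Neukamm, K. Richter, *Derivation of a bending model for rods from finite viscoelasticity*, arXiv:2611.04584.
- [Ri] M. O. Rieger, *Young measure solutions for nonconvex elastodynamics*, SIAM J. Math. Anal. 34 (2003).
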